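# One identity proves the Leung–Lui theorems on Bayesian privacy and truthfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Lui proved that deterministic histogram, two-alternative and social-welfare mechanisms are Bayesian differentially private and persistently approximately truthful. Their proof treats the cases separately and uses a local limit theorem, the Berry–Esseen theorem, Gaussian tail estimates and a composition theorem. We derive every case from one change-of-measure identity, with no normal approximation. For general densities, a variance bound already gives their result, and Chernoff's inequality improves their polynomially small $\delta$ to an exponentially small one. The proof also covers unbounded densities for which their local limit estimate fails.

## 1. The theorem

There are $n$ players whose types are drawn independently from a distribution on $T$. A mechanism is a map $M:T^n\to S$, where $S$ is a finite set of alternatives. Player $i$ has a utility function $u_i:T\times S\to\mathbb R$. All maps are measurable. We use the definitions of Leung and Lui [1].

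The mechanism is **$(k,\varepsilon,\delta)$-private** if, for every player $i$, every set $I$ of at most $k$ other players, all reports $t_i,t_i',t_I$, and all $Y\subseteq S$,
$$\Pr[M(t_i,t_I,t_J)\in Y]\le e^{\varepsilon}\Pr[M(t_i',t_I,t_J)\in Y]+\delta .$$
Here $J$ is the set of remaining players, and only their types $t_J$ are random.

The mechanism is **$(k,r)$-persistent $\gamma$-truthful** if the following holds for all disjoint sets $I,C$ with $|I|\le k$ and $|C|\le r$. Whatever $I$ reports and whatever the true types of $C$ are, no joint misreport by $C$ raises the expected utility of a member of $C$ by more than $\gamma$. The expectation is over the truthful reports of the remaining players.

The main result of [1] is spread over several theorems, and we prove all of them. They concern the four settings below. In each, $f$ is arbitrary and $0<\varepsilon\le1$.

- **(W) Social welfare, general densities** [1, Thm 26]. Here $T=[-\alpha,\alpha]^m$ for a constant $\alpha$. The coordinates of a type are independent, and each has a density. The mechanism is
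$$M(t)=f\Big(\sum_j w_{j1}t_{j1},\dots,\sum_j w_{jm}t_{jm}\Big),$$
where $w_{j\ell}\in\{0,1\}$ and $\sum_j w_{j\ell}\ge c_1n$ for each $\ell$. Also $k\le c_2n$, where $c_2<c_1$ are constants.

- **(G) Social welfare, truncated Gaussians** [1, Thms 20, 21]. This is as in (W), except that $\alpha=\Theta(n^{1/4})$ and each coordinate is a standard normal conditioned to lie in $[-\alpha,\alpha]$.

- **(A) Two alternatives** [1, Thm 13]. Here $M(t)=f(\sum_j g(t_j))$, where $g=u(\cdot,a_1)-u(\cdot,a_2)$ with $|u|\le\beta$. The random variable $g(t_j)$ has a density, and $k\le n-2$.

- **(H) Histograms** [1, Thm 8]. The space $T$ is partitioned into $m$ bins, each of probability at least $p>0$, and $M$ applies $f$ to the vector of bin counts. Also $k\le n-2$ and $\varepsilon\ge 4/(p(n-k-1))$.

**Theorem 1.**

*(i) In each setting, $M$ is $(k,\varepsilon,\delta)$-private with $\delta$ as in the last column.*

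| | Privacy loss in [1] | $\delta$ in [1] | $\delta$ here (loss $\varepsilon$) |
|---|---|---|---|
| (W) | $\varepsilon+O\big(m\sqrt{\tfrac{\ln n}{n}}\big)$ | $O\big(\tfrac{m^2}{\varepsilon\sqrt n}\big)$ | $O\big(\tfrac{m}{\sqrt n}\big)\,e^{-\Omega(\varepsilon^2n/m^2)}$ |
| (G) | $\varepsilon$ | $O(m\sqrt n)\,e^{-\Omega(\varepsilon^2\sqrt n/m^2)}$ | $O(mn^{-1/4})\,e^{-\Omega(\varepsilon^2\sqrt n/m^2)}$ |
| (A) | $\varepsilon+O\big(\sqrt{\tfrac{\ln (n-k)}{n-k}}\big)$ | $O\big(\tfrac1{\varepsilon\sqrt{n-k}}\big)$ | $O\big(\tfrac1{\sqrt{n-k}}\big)\,e^{-\Omega(\varepsilon^2(n-k))}$ |
| (H) | $\varepsilon$ | $e^{-\Omega(\varepsilon^2p(n-k))}$ | $e^{-\varepsilon^2p(n-k)/324}$ |

*(ii) If utilities lie in $[-b,b]$, then every $(k,\varepsilon,\delta)$-private mechanism is $(k-r+1,r)$-persistent $2br(\varepsilon+\delta)$-truthful for $1\le r\le k+1$. This part holds for all $\varepsilon\ge0$.*

The corresponding truthfulness bound in [1, Thm 6] is $2br(\varepsilon+2\delta)$. Its tolerance and resilience statements are the cases $r=1$ and $I=\emptyset$.

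The implied constants depend only on the constants in each setting and, in (W) and (A), on the one-dimensional densities. Section 5 shows that the dependence on the densities is unavoidable, and that our constants are uniform over densities with a common bound.

### Previous proofs

The proof in [1] has four separate parts:

- Cases (W) and (A) use a quantitative local limit theorem, Berry–Esseen and Mills' inequality. Case (W) also uses a composition theorem.
- Case (G) uses a comparison with untruncated Gaussians, followed by density and tail computations.
- Case (H) uses a ratio of multinomial probabilities and Chernoff's inequality.
- Truthfulness uses group privacy and a structural lemma on approximate max-divergence.

I know of no later proof of the whole result. Liu, Lu, Xia and Zikas [2] prove an analogue of (H), and the multinomial-ratio argument also appears in the shuffle model [3]. Privacy of exact sums is studied under related definitions in [4, 5, 6]. In that literature, exponentially small $\delta$ is known for special laws such as the Bernoulli.

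Two tools from probability are close to ours. First, Barbour and Xia [7] used the Mineka coupling to bound the total variation distance between a sum of independent integer variables and its shift. Mattner and Roos [8] sharpened this bound, so Lemma 2(a) below is known for integer summands, with a better constant. A total variation bound of this kind does not give the exponentially small $\delta$ in (G) or (H).

Second, Röllin and Ross [9, Thm 3.6] bound the same distance using an exchangeable-pair identity. Identity (2) below is a form of theirs for independent vectors. We derive it directly, without constructing a pair.

### What is new

The contribution is the proof, together with the improved bounds in Theorem 1. It rests on two observations.

1. If each summand overlaps its own shift, the weights in identity (2) can be taken to be sums of independent $[0,1]$-valued variables. Their concentration gives a multiplicative privacy bound.
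2. In all four settings, a change of report splits into shifts of this kind.

We therefore never compute, approximate or couple the distribution of a sum. For (H) alone, the argument is about as long as the known one. The gain is that the same argument replaces all the analysis in (W), (G) and (A).

Besides Radon–Nikodym derivatives and Cauchy–Schwarz, we use two textbook facts.

- **Continuity of translation.** If $\varphi\in L^1(\mathbb R)$, then $\|\varphi-\varphi(\cdot-h)\|_1\to0$ as $h\to0$.
- **Chernoff's inequality** [10, Thm 1.1]. Let $V$ be a sum of independent $[0,1]$-valued variables with $\mathbb EV=\lambda$, and let $0\le\eta<1$. Then each of the events $V>(1+\eta)\lambda$ and $V<(1-\eta)\lambda$ has probability at most $e^{-\eta^2\lambda/3}$.

## 2. The identity

Say that a random vector $X$ **has overlap $q$ along $h$** if some nonnegative measure of total mass $q$ lies below both the law of $X$ and the law of $X+h$. We write $\mathbb E[V;E]$ for $\mathbb E[V\mathbf 1_E]$.

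**Lemma 2.** *Let $Z$ be a finite sum of independent random vectors $X_j\in\mathbb R^m$ whose overlaps along $h$ total at least $\lambda>0$. For a Borel set $B$, put $P=\Pr[Z+h\in B]$ and $Q=\Pr[Z\in B]$. Then*

*(a) $P-Q\le\lambda^{-1/2}$;*

*(b) $P-Q\le\eta(P+Q)+2\lambda^{-1/2}e^{-\eta^2\lambda/6}$ for $0\le\eta<1$.*

*Proof.* Let $\nu_j$ be the measures witnessing the overlaps, scaled down so that their masses total exactly $\lambda$. Let $v_j$ and $v_j'$ be the densities of $\nu_j$ with respect to the laws of $X_j$ and $X_j+h$. They take values in $[0,1]$. Put
$$V=\sum_j v_j(X_j),\qquad V'=\sum_j v'_j(X_j+h).$$
Each is a sum of independent $[0,1]$-valued variables with mean $\lambda$, so each has variance at most $\lambda$.

Since $Z-X_j$ is independent of $X_j$,
$$\mathbb E[v_j(X_j);\,Z\in B]=\int\Pr[x+Z-X_j\in B]\,\nu_j(dx)=\mathbb E[v_j'(X_j+h);\,Z+h\in B].\tag{1}$$
Summing over $j$ gives $\mathbb E[V;Z\in B]=\mathbb E[V';Z+h\in B]$. Equivalently,
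$$\lambda(P-Q)=\mathbb E[V-\lambda;\,Z\in B]+\mathbb E[\lambda-V';\,Z+h\in B].\tag{2}$$

(a) The first term on the right is at most $\mathbb E(V-\lambda)_+=\frac12\mathbb E|V-\lambda|\le\frac12\sqrt\lambda$. The same bound holds for the second term.

(b) By Cauchy–Schwarz and Chernoff's inequality, the first term is at most
$$\eta\lambda Q+\mathbb E[V-\lambda;\,V-\lambda>\eta\lambda]\le\eta\lambda Q+\sqrt\lambda\,e^{-\eta^2\lambda/6}.$$
In the same way, the second is at most $\eta\lambda P+\sqrt\lambda\,e^{-\eta^2\lambda/6}$. ∎

## 3. Additive mechanisms

All four mechanisms have the form
$$M(t)=f\Big(\sum_j g_j(t_j)\Big),\qquad g_j:T\to\mathbb R^m .$$
Call a vector $h$ a **$\lambda$-step** if, for every set $J$ of at least $n-k-1$ players, the random vectors $g_j(t_j)$, $j\in J$, have overlaps along $h$ totalling at least $\lambda$.

**Corollary 3.** *Suppose every difference $g_i(t_i)-g_i(t_i')$ is a sum of $L$ $\lambda$-steps, and put $s=L/\sqrt\lambda$. Then $M$ is $(k,0,s)$-private. For $0<\varepsilon\le1$, it is also $(k,\varepsilon,\delta)$-private with*
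$$\delta=6s\,e^{-\varepsilon^2/(54s^2)}.\tag{3}$$

*Proof.* Fix $i$, $I$, their reports and $Y$, and let $Z=\sum_{j\in J}g_j(t_j)$. Let $x_0$ be the total contribution of $I\cup\{i\}$ when $i$ reports $t_i'$, and let $x_L$ be the total when $i$ reports $t_i$. Join them by a path $x_0,x_1,\dots,x_L$ of $\lambda$-steps, and put $P_a=\Pr[f(x_a+Z)\in Y]$.

Lemma 2 applies to $(P,Q)=(P_a,P_{a-1})$, with $B=f^{-1}(Y)-x_{a-1}$. Summing part (a) over the path gives $P_L\le P_0+s$.

In part (b), take $\eta=\varepsilon/(3L)\le1/3$ and write $d=2\lambda^{-1/2}e^{-\eta^2\lambda/6}$. Then
$$P_a\le\frac{1+\eta}{1-\eta}(P_{a-1}+d)\le(1+3\eta)(P_{a-1}+d)\le e^{\varepsilon/L}(P_{a-1}+d).$$
Hence $P_L\le e^\varepsilon(P_0+Ld)$. Since $2e^\varepsilon<6$, the term $e^\varepsilon Ld$ is at most (3). ∎

The bound (3) increases with $s$, so it remains to bound $s$ from above.

## 4. Proof of Theorem 1

A real random variable with density $\varphi$ has overlap
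$$\int\min\{\varphi(x),\varphi(x-h)\}\,dx=1-\tfrac12\|\varphi-\varphi(\cdot-h)\|_1\tag{4}$$
along $h$. By continuity of translation, there is a $\rho>0$ such that this is at least $1/2$ whenever $|h|\le\rho$. Call such a $\rho$ a *radius* for $\varphi$. Below, $e_1,\dots,e_m$ is the standard basis of $\mathbb R^m$.

**Case (A).** Let $\rho$ be a radius for the density of $g(t_j)$. Every $h$ with $|h|\le\rho$ is a $\lambda$-step for $\lambda=(n-k-1)/2\ge(n-k)/4$. A change of report moves $g$ by at most $4\beta$, so $L=\lceil4\beta/\rho\rceil$ steps suffice. Thus $s=O(1/\sqrt{n-k})$, and (3) gives the claim.

**Case (W).** We may assume that $n$ exceeds any fixed constant, since for bounded $n$ the claimed $\delta$ is at least $1$ once the implied constant is large.

Here $g_j(t_j)=(w_{j\ell}t_{j\ell})_{\ell\le m}$. Let $\rho$ be a common radius for the coordinate densities. Suppose $w_{j\ell}=1$ and $|h|\le\rho$. Then $g_j(t_j)$ has overlap $1/2$ along $he_\ell$: take the product of the overlap measure for coordinate $\ell$ with the law of the other coordinates.

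Every set of at least $n-k-1$ players contains at least $(c_1-c_2)n-1$ players with $w_{j\ell}=1$. Changing the report one coordinate at a time, we can therefore take
$$\lambda=\tfrac12\big((c_1-c_2)n-1\big),\qquad L=m\lceil2\alpha/\rho\rceil.\tag{5}$$
Thus $s=O(m/\sqrt n)$, and (3) gives the claim.

In (A) and (W), $(k,0,s)$-privacy already implies the statements in [1]. Those two theorems therefore need only Lemma 2(a), and not Chernoff's inequality.

**Case (G).** Again we may assume that $n$ is large, so that $\alpha\ge1$. The truncated normal density $\varphi$ is a nonincreasing function of $|x|$, and $\varphi(0)\le1/(2e^{-1/2})<1$. Its overlap (4) therefore equals
$$\int_{|x|>|h|/2}\varphi(x)\,dx\ge1-|h|.$$
So $\rho=1/2$ is a radius, whatever $\alpha$ is. Now (5) gives $s=O(m\alpha/\sqrt n)=O(mn^{-1/4})$, and (3) gives the claim.

**Case (H).** Let $g_j(t_j)=e_\ell$ when $t_j$ lies in bin $\ell$. A change of report is a vector $h=e_\ell-e_{\ell'}$. Each of $g_j(t_j)$ and $g_j(t_j)+h$ equals $e_\ell$ with probability at least $p$, so $g_j(t_j)$ has overlap $p$ along $h$. We can take $L=1$ and $\lambda=p(n-k-1)$.

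The hypothesis on $\varepsilon$ gives $\lambda\ge4$, so $s\le1/2$. The two conclusions of Corollary 3, together with $\min\{x,y\}\le(x^2y)^{1/3}$, give privacy with
$$\delta=\min\{\tfrac12,\ 3e^{-\lambda\varepsilon^2/54}\}\le e^{-\lambda\varepsilon^2/162}\le e^{-\varepsilon^2p(n-k)/324}.$$

**Truthfulness.** The principle that privacy implies approximate truthfulness is due to McSherry and Talwar [11]. Here it needs only the triangle inequality.

If probabilities $P,Q$ satisfy $P\le e^\varepsilon Q+\delta$, then $Q\ge e^{-\varepsilon}P-\delta\ge P-\varepsilon-\delta$. So changing one report, while at most $k$ others are held fixed, moves the law of the outcome by at most $\varepsilon+\delta$ in total variation.

Change the reports of the coalition $C$ one at a time. At each change, the number of other fixed reports is $|I|+|C|-1\le(k-r+1)+r-1=k$. The law of the outcome therefore moves by at most $r(\varepsilon+\delta)$ in total. Hence the expectation of a $[-b,b]$-valued utility changes by at most $2br(\varepsilon+\delta)$. ∎

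## 5. Remarks on hypotheses and constants

The proof is complete. These remarks compare its scope with that of [1].

**Unbounded densities.** The local limit estimate in [1, Lemmas 14, 27] does not hold for every density allowed in (A) and (W). A counterexample of classical type (cf. [12]) is $\varphi(x)=1/(x\ln^2x)$ on $(0,1/e)$, whose distribution function is $1/|\ln x|$.

A sum of $N$ independent copies lies in $[0,Nx]$ with probability at least $|\ln x|^{-N}$, which is not $O(x)$ as $x\to0$. Its density is therefore unbounded for every $N$ and cannot be uniformly close to a normal density. Theorem 1 shows that the conclusions of [1] hold for such densities nonetheless.

**The constants must depend on the density.** The range and variance alone do not suffice. Let types in $T=[0,1]$ be uniform on $[0,\tau]\cup[1-\tau,1]$, where $\tau<1/(4n)$. The variance is at least $1/16$. The sum of the other players' types is within less than $1/4$ of an integer, so the total distinguishes the reports $0$ and $1/2$ with certainty.

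**Uniformity over bounded densities.** In Section 4, the densities enter only through a common radius $\rho$. One can use a common upper bound $D$ on the densities instead, which is the usual hypothesis for a uniform local limit theorem.

Suppose $\varphi\le D$ is supported in an interval of length $R$, and let $\omega(h)$ be the overlap (4). The function $\omega$ is even, is at most $1$, and vanishes outside $[-R,R]$. Since $\min\{x,y\}\ge xy/D$ for $x,y\in[0,D]$, we have $\int\omega\ge1/D$. So the symmetric set
$$\Gamma=\{h:\omega(h)\ge1/(4RD)\}$$
has measure at least $1/(2D)$. It also contains $0$.

Let $|z|\le R$ and $K=\lceil6RD\rceil$. The translates $\Gamma+jz/K!$, for $0\le j\le K$, lie in an interval of length $3R$, and their measures total more than $3R$. Two of them must meet, so $jz/K!\in\Gamma+\Gamma$ for some $1\le j\le K$. Padding with zeros, $z$ is a sum of $2\cdot K!$ elements of $\Gamma$. Using these as the steps in (A) and (W) gives constants that depend only on $RD$ and $c_1-c_2$.
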